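\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\let\ge=\geqslant
\let\le=\leqslant
\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Zero-Divisors in Permutation Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Gilbey proved that in Cameron's algebra of a permutation group
  without finite orbits, no homogeneous element of degree one is a
  zero-divisor.  We prove this in a few lines from the definition of
  the product, by splitting off a nilpotent part of the element.  One
  further induction gives Pouzet's theorem that the algebra is an
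  integral domain, without Ramsey's theorem.  We deduce that every
  non-zero homogeneous element of degree one is prime, which includes
  Cameron's second conjecture, and we recover Gilbey's theorems on
  groups resembling wreath products.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let a group $G$ act on an infinite set~$\Omega$.  The $G$-invariant
functions on finite subsets of~$\Omega$ give rise to a commutative
graded algebra $A(G)=\bigoplus V_n(G)$, introduced by
Cameron~\cite{Cameron}.  Write $\varepsilon\in V_1(G)$ for the
function with value~$1$ at every point.  Cameron made two conjectures.

\begin{conjecture}
  \label{conj:domain}
  When every orbit of $G$ is infinite, $A(G)$ is an integral domain.
\end{conjecture}

\begin{conjecture}
  \label{conj:prime}
  When every orbit of $G$ is infinite, $\varepsilon$ is prime
  in~$A(G)$.
\end{conjecture}

The main theorem of Gilbey~\cite[Thm.~3.1]{Gilbey} is the case of
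Conjecture~\ref{conj:domain} in which one factor lies in~$V_1(G)$.
Our purpose is to give a simpler proof of that theorem.

Gilbey's proof extends the theorem of Gottlieb~\cite{Gottlieb} and
Kantor~\cite{Kantor} on the rank of inclusion matrices to weighted
matrices.  It averages a linear dependence over a stabiliser and then
solves a triangular system indexed by the orbits of that stabiliser.
Pouzet~\cite{Pouzet} later proved all of
Conjecture~\ref{conj:domain}, using Ramsey's theorem, a lexicographic
ordering of words and a partition of the field.  He also obtained the
sharp finite bound in degree one, again as a weighted Gottlieb--Kantor
theorem.  Non-zero weights can be removed by rescaling, but this still
leaves the rank theorem to be proved.  That theorem amounts to the
Lefschetz property of $K[x_1,\dotsc,x_d]/(x_1^2,\dotsc,x_d^2)$;
see~\cite{PhuongTran} for a proof by elementary linear algebra.

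Our proof, in section~\ref{sec:deg1}, uses no matrices and quotes no
results.  It rests on two facts: $n+1$ disjoint sets cannot all meet
an $n$-set, and $a+b$ divides $b^{n+1}-(-a)^{n+1}$.  The second is the
familiar identity which shows that the sum of a unit and a nilpotent
element is a unit.

The later sections are applications, and are not needed for the main
theorem.  As the argument makes no use of the degree until its last
step, it leads in section~\ref{sec:higher} to a short proof of
Pouzet's theorem.  We then prove Conjecture~\ref{conj:prime}, of which
we know no earlier proof.  Section~\ref{sec:special} treats the
special classes of groups studied in~\cite{Gilbey}.

\section{The graded algebra of a permutation group}
\label{sec:algebra}

Fix a field $K$ of characteristic~$0$.  Let $V_n$ be the space of all
functions from the $n$-subsets of~$\Omega$ to~$K$, regarded as zero on
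finite sets of other sizes.  The product
$$(fg)(X)=\sum_{Y\subseteq X} f(Y)\,g(X\setminus Y)$$
makes $R=\bigoplus_{n\ge0}V_n$ a commutative, associative, graded
algebra with $V_0=K$.  The $G$-invariant functions form the subalgebra
$A(G)=\bigoplus_{n\ge0}V_n(G)$.  We identify $V_1$ with the space of
functions on~$\Omega$.

For several factors the definition reads
\begin{equation}
  \label{eq:product}
  (f_1\dotsm f_k)(X)=\sum_{X=X_1\sqcup\dotsb\sqcup X_k}
  f_1(X_1)\dotsm f_k(X_k),
\end{equation}
where the sum is over ordered $k$-tuples of pairwise disjoint,
possibly empty, sets with union~$X$.  Only subsets of~$X$ occur on the
right, so restriction to the subsets of any $\Omega'\subseteq\Omega$
preserves products.

\section{The degree one case}
\label{sec:deg1}

Here is Gilbey's theorem, together with the form of it that we shall
use later.

\begin{theorem}
  \label{thm:deg1}
  If $g\in V_1$ is non-zero at infinitely many points, then $g$ is not
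  a zero-divisor in~$R$.  In particular, if $G$ has no finite orbits,
  then no non-zero element of $V_1(G)$ is a zero-divisor in~$A(G)$.
\end{theorem}

We state the one step of the proof separately, since it holds for $g$
of any degree.

\begin{proposition}
  \label{prop:power}
  Let $g\in R$ and $h\in V_n$ satisfy $gh=0$.  If $h(Y)\ne0$, then
  $g^{n+1}(Z)=0$ for every finite set $Z$ disjoint from~$Y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:deg1}]
  Suppose that $gh=0$ with $h\ne0$.  Passing to a homogeneous
  component, we may assume that $h\in V_n$.  Choose $Y$ with
  $h(Y)\ne0$, and a set $Z$ of $n+1$ points outside~$Y$ at which $g$
  is non-zero.  By~\eqref{eq:product},
  $$g^{n+1}(Z)=(n+1)!\,\prod_{z\in Z}g(z)\ne0,$$
  contrary to the proposition.  The second assertion follows because a
  non-zero element of $V_1(G)$ is non-zero on a whole orbit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
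  Write $g=a+b$, where $a$ is supported on the sets which meet~$Y$ and
  $b$ on the sets which miss~$Y$.  Since $n+1$ disjoint sets cannot
  all meet the $n$-set~$Y$, we have $a^{n+1}=0$.  Hence $g=a+b$
  divides $b^{n+1}-(-a)^{n+1}=b^{n+1}$, and so $hb^{n+1}=0$.

  Evaluate this product at $Y\cup Z$.  As $b^{n+1}$ vanishes on sets
  meeting~$Y$, in any non-zero term the argument of~$h$ is an $n$-set
  containing~$Y$, and so is $Y$ itself.  Thus
  $0=h(Y)\,b^{n+1}(Z)=h(Y)\,g^{n+1}(Z)$.
\end{proof}

This completes the proof of the main theorem.  Note that it shows
multiplication by $g\in V_1$ to be injective on~$V_n$ as soon as $g$
is non-zero at $2n+1$ points, which is the sharp bound
(compare~\cite{Pouzet}).

\section{Higher degrees: Cameron's conjectures}
\label{sec:higher}

\subsection{The integral domain conjecture}
\label{sec:domain}

Say that $f\in R$ \textit{vanishes off}~$F$ if $f(X)=0$ whenever
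$X\cap F=\emptyset$, and that $f$ is \textit{negligible} if it
vanishes off some finite set.  (In the language of~\cite{Pouzet}, the
support of~$f$ has a finite transversal.)  The negligible elements
form a homogeneous ideal $I$ of~$R$, with $I\cap V_0=0$.

The group enters only through Neumann's separation
lemma~\cite{Neumann}: if $G$ has no finite orbits and
$X,F\subset\Omega$ are finite, then $X\cap\sigma F=\emptyset$ for some
$\sigma\in G$.  An invariant function which vanishes off~$F$ also
vanishes off every~$\sigma F$, so for such a group $A(G)\cap I=0$.

The following theorem is due to Pouzet~\cite{Pouzet}.  His argument
also bounds the finite sets involved in terms of the degrees; we do
not pursue such bounds.

\begin{theorem}
  \label{thm:domain}
  The ideal $I$ is prime.  Hence, if $G$ has no finite orbits, $A(G)$
  embeds in the integral domain~$R/I$.
\end{theorem}

We need Proposition~\ref{prop:power} modulo~$I$.

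\begin{lemma}
  \label{lem:nilpotent}
  If $g\in R$, $h\in V_n\setminus I$ and $gh\in I$, then
  $g^{n+1}\in I$.
\end{lemma}

\begin{proof}
  Let $gh$ vanish off the finite set~$F$, and choose $Y$ disjoint
  from~$F$ with $h(Y)\ne0$.  Proposition~\ref{prop:power}, applied on
  $\Omega\setminus F$, shows that $g^{n+1}$ vanishes off $F\cup Y$.
\end{proof}

For $f\in R$ and a finite set~$S$, define $f_S\in R$ by
$f_S(X)=f(S\cup X)$ if $X\cap S=\emptyset$, and $f_S(X)=0$ otherwise.
When $S$ is a single point, this is the derivation used by Cameron in
studying transitive extensions; see~\cite{CameronAlg}.
Differentiating a relation to lower its degree is a standard device in
characteristic~$0$, used for instance in~\cite{ESS}.

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
  Primality of a homogeneous ideal can be tested on homogeneous
  elements.  By the lemma, it therefore suffices to show that if
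  $g\in V_m$ has a power in~$I$, then $g\in I$.  We use induction
  on~$m$, the case $m=0$ being clear.

  Let $m\ge1$, and suppose that $g\notin I$.  Take $k$ with $g^k\in I$
  and $g^{k-1}\notin I$, and let $g^k$ vanish off the finite set~$F$.
  Among the non-empty finite sets $S$ disjoint from~$F$ with
  $g_S\notin I$, choose one which is minimal under inclusion.  Such
  sets exist: some $m$-set $S$ disjoint from~$F$ has $g(S)\ne0$, and
  for this set $g_S$ is a non-zero constant.

  For $X$ disjoint from $F\cup S$, equation~\eqref{eq:product} gives
  $$0=g^k(S\cup X)=\sum_{S=S_1\sqcup\dotsb\sqcup S_k}
    (g_{S_1}\dotsm g_{S_k})(X).$$
  The $k$ products in which some $S_i$ equals~$S$ are all
  $g_S\,g^{k-1}$.  Every other product has a factor $g_{S_i}$ with
  $\emptyset\ne S_i\subsetneq S$, and so lies in~$I$.  Hence
  $k\,g_S\,g^{k-1}\in I$.  By the lemma with $h=kg^{k-1}$, some power
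  of~$g_S$ lies in~$I$.  But $g_S$ is homogeneous of degree
  $m-|S|<m$, so $g_S\in I$ by induction.  This contradicts the choice
  of~$S$.
\end{proof}

\subsection{The primality conjecture}
\label{sec:prime}

Conjecture~\ref{conj:prime} is the case $g=\varepsilon$ of the next
result.

\begin{theorem}
  \label{thm:prime}
  If $G$ has no finite orbits, then every non-zero $g\in V_1(G)$ is
  prime in~$A(G)$.
\end{theorem}

We construct a derivation $D$ of~$R$ with $Dg=1$.  The map $\pi$ built
from it below is the classical Dixmier map; see~\cite{Freudenburg}.

\begin{proof}
  As $g$ has infinite support, there is a linear functional $\lambda$
  on~$V_1$ which kills all functions of finite support and has
  $\lambda(g)=1$.  For $f\in R$, put
  $$(Df)(X)=\lambda\bigl(x\mapsto f(X\cup\{x\})\bigr).$$
  The finitely many points $x\in X$ do not affect the value.  So $D$
  kills~$V_0$, maps $V_n$ into $V_{n-1}$ for $n\ge1$, and sends $g$
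  to~$1$.  For $x\notin X$ we have
  $$(fh)(X\cup\{x\})=\sum_{Y\subseteq X}
    \Bigl(f(Y\cup\{x\})\,h(X\setminus Y)
      +f(Y)\,h\bigl((X\setminus Y)\cup\{x\}\bigr)\Bigr),$$
  and applying $\lambda$ gives $D(fh)=(Df)h+f(Dh)$.  Now define
  $$\pi(f)=\sum_{k\ge0}\frac{(-g)^k}{k!}\,D^kf,$$
  which is a finite sum.  Leibniz's formula gives
  $\pi(fh)=\pi(f)\pi(h)$.  Also $\pi(g)=0$, and $f-\pi(f)\in gR$ for
  all~$f$.

  Clearly $g$ is not a unit.  Suppose that it divides $fh$, where
  $f,h\in A(G)$.  Then $\pi(f)\pi(h)=0$, so by
  Theorem~\ref{thm:domain} we may assume that $\pi(f)\in I$.  Thus
  $f-gu$ vanishes off a finite set~$F$, for some $u\in R$.

  It remains to glue the translates of~$u$ into an invariant quotient.
  For $\sigma\in G$, put $u_\sigma(X)=u(\sigma^{-1}X)$, so that
  $f-gu_\sigma$ vanishes off~$\sigma F$.  Then $g(u_\sigma-u_\tau)$
  vanishes off $\sigma F\cup\tau F$, and hence so does
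  $u_\sigma-u_\tau$, by Theorem~\ref{thm:deg1} applied on
  $\Omega\setminus(\sigma F\cup\tau F)$.  We may therefore define
  $$v(X)=u_\sigma(X)\quad\text{for any $\sigma\in G$ with
    $X\cap\sigma F=\emptyset$;}$$
  such a $\sigma$ exists by Neumann's lemma.  The function $v$
  vanishes on sets larger than the top degree of~$u$, and
  $v(\rho X)=u_{\rho\sigma}(\rho X)=v(X)$ for $\rho\in G$.  So
  $v\in A(G)$.  Finally, a $\sigma$ which serves for~$X$ serves for
  all its subsets, so $(gv)(X)=(gu_\sigma)(X)=f(X)$.  Hence $f=gv$.
\end{proof}

\section{Special cases: wreath-like groups}
\label{sec:special}

The following classes come from \cite[Defs.~5.1 and~6.1]{Gilbey}.
They are modelled on wreath products whose top group is the group $A$
of order-preserving permutations of~$\mathbb{Q}$, or the infinite
symmetric group~$S$.  Let $T$ be an alphabet whose letters have
positive integer weights, and extend the weight additively to words.

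\begin{defn}
  The group $G$ is \emph{wreath-$A$-like} if there is a
  bijection~$\phi$ from its orbits on finite sets to the words over
  some such~$T$, with the following property.  Each set $X$ with
  $\phi(X)=t_1\dotsm t_k$ has a partition $X_1\sqcup\dotsb\sqcup X_k$,
  with $|X_i|=\wt(t_i)$, such that every $Z\subseteq X$ has
  $\phi(Z)=s_1\dotsm s_k$, where $s_i$ is a word of weight
  $|Z\cap X_i|$ and $s_i=t_i$ if $X_i\subseteq Z$.  Replacing words by
  multisets defines \emph{wreath-$S$-like} groups.
\end{defn}

These groups have no finite orbits: if $\phi(\{x\})=t$, then a set $X$
with $\phi(X)=t^k$ consists of $k$ points of the orbit of~$x$.  So
Theorems~\ref{thm:domain} and~\ref{thm:prime} contain Theorems~5.2
and~6.2 and Corollary~6.4 of~\cite{Gilbey}.  For completeness we also
prove the one remaining theorem of that paper, its Theorem~6.3.

Order $T$ totally, and order words lexicographically, a proper prefix
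being smaller than the whole word.  A non-empty word is
\textit{Lyndon} if it is smaller than all its non-empty proper
suffixes.  Every word is uniquely a concatenation $l_1\dotsm l_r$ of
Lyndon words $l_1\ge\dotsb\ge l_r$; this is the Chen--Fox--Lyndon
factorisation (see~\cite{Reut}).  Write $\chi_w$ for the
characteristic function of the orbit~$\phi^{-1}(w)$.

\begin{theorem}
  \label{thm:poly}
  Let $G$ be wreath-$A$-like, with finitely many orbits on $n$-sets
  for each~$n$.  Then $A(G)$ is the polynomial algebra on the
  $\chi_l$ with $l$ Lyndon.
\end{theorem}

We keep Gilbey's strategy of finding a triangular matrix, but compare
words first by length, as Hoffman~\cite{Hoffman} does for
quasi-shuffle products.  A \textit{shuffle} of some words is an
interleaving of them which keeps the letters of each in order.  The
next lemma is due to Radford~\cite{Radford}; we prove it by
eliminating a letter, in the manner of Lazard (see~\cite{Reut}).

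\begin{lemma}
  \label{lem:shuffle}
  The greatest shuffle of Lyndon words $l_1\ge\dotsb\ge l_r$ is
  $w=l_1\dotsm l_r$.
\end{lemma}

\begin{proof}
  We use induction on the length of~$w$, over all alphabets, the empty
  word being trivial.  Let $z$ be the greatest letter of~$w$.  In
  forming the greatest shuffle from left to right, we must take a $z$
  whenever one is available.  Any $l_i$ which begins with~$z$
  equals~$z$, for otherwise its last letter would be a smaller proper
  suffix.  So if $l_1$ begins with~$z$, we delete it and apply
  induction.

  Otherwise, every $l_i$ can be cut into segments $cz^j$ with $c<z$
  and $j\ge0$, and the greatest shuffle keeps each segment intact.
  Regard the segments, ordered lexicographically, as the letters of a
  new alphabet.  This does not change the order of words, because a
  segment is followed either by nothing or by a letter less than~$z$.
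  So the $l_i$ are still Lyndon and non-increasing, while $w$ has
  become shorter, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
  The monomials in the $\chi_l$ are the products
  $M_w=\chi_{l_1}\dotsm\chi_{l_r}$, one for each word~$w$, where
  $w=l_1\dotsm l_r$ is its factorisation.  Let
  $\phi(X)=u=t_1\dotsm t_k$.  By~\eqref{eq:product}, $M_w(X)$ counts
  the decompositions $X=Z_1\sqcup\dotsb\sqcup Z_r$ with
  $\phi(Z_j)=l_j$ for all~$j$.  In such a decomposition, $X_i$
  contributes at least one letter to~$l_j$ whenever it meets~$Z_j$.
  So $u$ is no longer than~$w$.  If the lengths are equal, then no
  $X_i$ is split, so $u$ is a shuffle of the~$l_j$ and $u\le w$ by the
  lemma.  If $u=w$, grouping consecutive parts $X_i$ gives at least
  one decomposition.

  List the finitely many words of weight~$n$ by length, and
  lexicographically within each length.  The matrix expressing the
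  $M_w$ in terms of the $\chi_u$ is then triangular, with positive
  integers on the diagonal.  Hence the monomials form a basis
  of~$A(G)$.
\end{proof}

\section{Non-oligomorphic groups}
\label{sec:non-olig}

Only Theorem~\ref{thm:poly} required $G$ to be oligomorphic, that is,
to have finitely many orbits on $n$-sets for each~$n$.  For other
groups, Gilbey~\cite[sect.~7]{Gilbey} suggests two ways to vary the
definition of~$A(G)$.  One may keep in each degree only the functions
taking finitely many values, and one may replace the direct sum by the
direct product.  If $G$ has no finite orbits, all the resulting
algebras are integral domains by Theorem~\ref{thm:domain}.  Indeed,
the first change passes to a subalgebra, and after the second the
lowest non-zero components of two factors still have non-zero product.

\end{document}
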